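\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}}
\newtheorem{predl}{Proposition}[section]
\newtheorem{theor}{Theorem}
\newtheorem{rem}{Remark}
\newenvironment{pf}{\par\noindent\underline{\em Proof}:\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Lax pairs of Euler-Arnold tops and their\\[2mm]
noncommutative extensions from one\\[4mm] commutator identity}\\[6mm]
Claude. Autonomous unpublished manuscript
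\end{center}

\begin{abstract}
Levin, Olshanetsky and Zotov proved that a solution of the associative Yang-Baxter equation provides Lax pairs for a relativistic and a non-relativistic top. We give a shorter proof. Subtracting two copies of the equation, with the Planck constants interchanged, we compute the commutator of two Lax matrices with different deformation parameters. Both Lax equations are Taylor coefficients of this identity. The argument is valid for variables in any associative algebra and produces the extra constraint needed in that case. As corollaries we recover the $\mZ_2$ reduced matrix tops, the noncommutative Painlev\'e VI equation and the special elliptic Gaudin models.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

An Euler-Arnold top \cite{Arnold} is a system $\dot S=[S,J(S)]$, where $S$ is a matrix and $J$ is a fixed linear map. For special $J$ it is equivalent to a Lax equation with spectral parameter,
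\begin{equation}\label{lax}
\dot L(z)=[L(z),M(z)]\quad\hbox{for all }z\,.
\end{equation}
The elliptic examples go back to \cite{Skl,RS}. Levin, Olshanetsky and Zotov expressed such Lax pairs through a quantum $R$-matrix \cite{LOZ14}, and then derived (\ref{lax}) from the associative Yang-Baxter equation \cite{LOZ16}. In the latter paper they also passed to noncommuting variables. We first recall their theorem.

\head{$R$-matrices.} Let $R^\hbar_{12}(z)\in\Mat(N,\mC)^{\otimes 2}$ be a meromorphic solution of the associative Yang-Baxter equation \cite{FK,Pol}
\begin{equation}\label{aybe}
R^\hbar_{12}R^{\eta}_{23}=R^{\eta}_{13}R_{12}^{\hbar-\eta}+R^{\eta-\hbar}_{23}R^\hbar_{13}\,,\qquad R^\hbar_{ij}=R^\hbar_{ij}(z_i-z_j)\,,
\end{equation}
with simple poles at $\hbar=0$ and $z=0$:
\begin{equation}\label{poles}
R^\hbar_{12}(z)=\frac{1\otimes1}{\hbar}+r_{12}(z)+\hbar\,m_{12}(z)+O(\hbar^2)\,,\qquad
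R^\hbar_{12}(z)=\frac{NP_{12}}{z}+R^{\hbar,(0)}_{12}+O(z)\,.
\end{equation}
Here $P_{12}$ permutes the two factors. As usual, $R$ minus these two polar terms is holomorphic at $\hbar=z=0$. (This is automatic, see Appendix \ref{appR}.) Hence $r_{12}(z)=NP_{12}/z+r_{12}^{(0)}+O(z)$ and
\begin{equation}\label{R0}
R^{\hbar,(0)}_{12}=\frac{1\otimes1}{\hbar}+r^{(0)}_{12}+\hbar\,m_{12}(0)+\hbar^2k_{12}+O(\hbar^3)\,,
\end{equation}
which defines $k_{12}$.

\head{Tops.} We normalize the trace by $\tr 1_N=1$.\footnote{The ordinary trace multiplies $L$, $M$ and $J$ by $N$, which amounts to a rescaling of time.} With $S_2=1\otimes S$, the relativistic top is defined by
\begin{equation}\label{rel}
\begin{gathered}
L^\eta(z,S)=\tr_2\big(R^\eta_{12}(z)S_2\big)\,,\qquad M^\eta(z,S)=-\tr_2\big(r_{12}(z)S_2\big)\,,\\
J^\eta(S)=\tr_2\big((R^{\eta,(0)}_{12}-r^{(0)}_{12})S_2\big)\,,
\end{gathered}
\end{equation}
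and the non-relativistic top by
\begin{equation}\label{nonrel}
L(z,S)=\tr_2\big(r_{12}(z)S_2\big)\,,\quad M(z,S)=\tr_2\big(m_{12}(z)S_2\big)\,,\quad J(S)=\tr_2\big(m_{12}(0)S_2\big)\,.
\end{equation}

\begin{theor}[\cite{LOZ16}, Propositions 2.1 and 2.2]\label{main}
Let $R$ satisfy (\ref{aybe}) and (\ref{poles}), and let $S(t)\in\Mat(N,\mC)$. The Lax equation (\ref{lax}) for the pair (\ref{rel}) holds if and only if $\dot S=[S,J^\eta(S)]$. For the pair (\ref{nonrel}) it holds if and only if $\dot S=[S,J(S)]$.
\end{theor}

The statement in \cite{LOZ16} also assumes the quantum Yang-Baxter equation, unitarity, skew-symmetry and, in the second part, $\tr S=0$. We do not assume any of these.

\head{Earlier proofs and related work.} The proof in \cite{LOZ16} goes through a chain of degenerations of (\ref{aybe}). The limit $\eta\to\hbar$ creates a term $\p_\hbar R$, which is removed with the help of a reflected copy of the equation. The limit $z_2\to z_3$ then creates a term $\p_zR$, which is shown to vanish under the trace. The non-relativistic top has a separate proof. It uses a further limit $\hbar\to0$ and the classical Yang-Baxter equation, and arrives at a relation among five commutators, three of which have to be eliminated. For matrix variables the construction is repeated with the $R$-matrix $R_{12}\otimes\tilde P_{\tilde1\tilde2}$, where $\tilde P$ is a second permutation operator, and the elliptic case is computed in components. The same five-term relation is used in \cite{AZ}, and the theorem is applied in \cite{Z17,KZ,DLOZ,DZ}. We know of no other proof for general $R$.

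We will read (\ref{aybe}) as a rule for multiplying values of linear maps. This is a known point of view. It is due to Semenov-Tian-Shansky \cite{STS} for the classical Yang-Baxter equation and to Aguiar \cite{Ag} for the constant associative one. Without its upper indices, our formula (\ref{prod}) is the equation of Odesskii and Sokolov \cite{OS}, and the upper indices add as in Rota-Baxter families \cite{EGP}. For tops the closest result is the formula of Atalikov and Zotov \cite{AZ} for $L(z,X)L(z,Y)$, which is a degeneration of (\ref{prod}).

\head{Purpose of paper:}

{\bf 1. Both Lax equations from one identity.} In Section \ref{s2} we keep the two Planck constants independent and prove that
\begin{equation}\label{key}
\boxed{\ [L^a(z,S),L^b(z,S)]=L^{a+b}\big(z,[S,J^b(S)-J^a(S)]\big)\,.\ }
\end{equation}
The reason is that the residue of $L^a(z,S)$ at $z=0$ does not depend on $a$. So after antisymmetrization in $a,b$ the singular terms are gone, and the spectral parameters can simply be set equal. Putting $b=0$ in (\ref{key}) gives the relativistic top, and the term linear in $a$ then gives the non-relativistic one. No derivatives of $R$ arise, the classical Yang-Baxter equation is not used, and there are no leftover terms to eliminate. We have not found (\ref{key}) in the literature. In elliptic components a cancellation of this kind is familiar from the subtraction of two degenerate Fay identities, see e.g. \cite{Z17}.

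{\bf 2. Noncommutative tops.} The same proof gives (\ref{key}) for matrices over any associative algebra, without constraints on $S$. The algebra needs neither a trace nor a permutation operator. The constraints of \cite{LOZ16} appear only when (\ref{key}) is expanded at the poles $b=0$ and $a=0$. In Section \ref{s3} we check them for the $\mZ_2$ reduced elliptic tops.

{\bf 3. Painlev\'e VI and Gaudin models.} In Sections \ref{s4} and \ref{s5} we deduce the remaining Lax representations of \cite{LOZ16}. The models and their Lax pairs are all taken from that paper.

\begin{rem}
{\rm In \cite{LOZ16} the matrix $M^\eta$ is first written with the traceless part $\bar S$ in place of $S$. The proof there replaces $\bar S$ by $S$, treating the difference $\tr S\cdot\tr_2r_{12}(z)$ as a scalar matrix. Thus (\ref{rel}) is the form proved in \cite{LOZ16}, and it is the form quoted in \cite{Z17,KZ}. The two choices give the same Lax equation whenever $\tr_2r_{12}(z)$ is scalar, as it is for the Baxter-Belavin $R$-matrix.}
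\end{rem}

\section{Lax pairs from the commutator identity}\label{s2}

Let $\cA$ be an associative $\mC$-algebra with unit. Theorem \ref{main} is the case $\cA=\mC$, and the matrix tops correspond to $\cA=\Mat(M,\mC)$. Put $K(S)=\tr_2(k_{12}S_2)$. The maps (\ref{rel}), (\ref{nonrel}), $K$ and $\tr$ act on $\Mat(N,\cA)=\Mat(N,\mC)\otimes\cA$ through the first factor, and we identify $\cA$ with $1_N\otimes\cA$.\footnote{For a given $S$ all functions of $a,b,z$ below take values in a finite-dimensional space, so their expansions require no topology on $\cA$.} By (\ref{poles}) and (\ref{R0}), both $L^a(z,X)$ and $L(z,X)$ have residue $X$ at $z=0$, and
\begin{equation}\label{exp}
\begin{aligned}
L^a(z,X)&=a^{-1}\tr X+L(z,X)+a\,M(z,X)+O(a^2)\,,\\
J^a(X)&=a^{-1}\tr X+a\,J(X)+a^2K(X)+O(a^3)\,.
\end{aligned}
\end{equation}

\begin{predl}\label{p1}
Let $R$ satisfy (\ref{aybe}) and (\ref{poles}). Then (\ref{key}) holds for every $S\in\Mat(N,\cA)$.
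\end{predl}

\begin{pf}
For $\eta=a$, $\hbar=a+b$, $z=z_1-z_3$ and $w=z_1-z_2$, equation (\ref{aybe}) reads
\[
R^a_{13}(z)R^b_{12}(w)=R^{a+b}_{12}(w)R^a_{23}(z-w)-R^{-b}_{23}(z-w)R^{a+b}_{13}(z)\,.
\]
Its residue at $z=0$ is the skew-symmetry $R^b_{32}(w)=-R^{-b}_{23}(-w)$, so the last term equals $+R^b_{32}(w-z)R^{a+b}_{13}(z)$. Multiply on the right by $X_3Y_2$, where $X,Y\in\Mat(N,\mC)$, and apply $\tr_2\tr_3$. Using cyclicity of $\tr_3$ in the last term, we get
\begin{equation}\label{prod}
L^a(z,X)\,L^b(w,Y)=L^{a+b}\big(w,\,L^a(z-w,X)\,Y\big)+L^{a+b}\big(z,\,X\,L^b(w-z,Y)\big)\,.
\end{equation}
In each term $X$ stands to the left of $Y$. Replacing $X,Y$ by $X\otimes p$, $Y\otimes q$ therefore multiplies each term by $pq$. By bilinearity, (\ref{prod}) holds for all $X,Y\in\Mat(N,\cA)$.

Put $X=Y=S$ and subtract the same equality with $a$ and $b$ interchanged. In terms of $D(u)=L^a(u,S)-L^b(u,S)$ the result is
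\[
L^a(z,S)L^b(w,S)-L^b(z,S)L^a(w,S)=L^{a+b}\big(w,D(z-w)S\big)-L^{a+b}\big(z,SD(w-z)\big)\,.
\]
The function $D(u)$ is regular at $u=0$, with $D(0)=J^a(S)-J^b(S)$. Setting $w=z$ gives (\ref{key}).
\end{pf}

\begin{predl}\label{p2}
Let $S\in\Mat(N,\cA)$ commute with $\tr S$. Then $\tr[S,J(S)]=0$ and
\begin{align}
[L^\eta(z,S),M^\eta(z,S)]&=L^\eta\big(z,[S,J^\eta(S)]\big)\,,\label{c1}\\
[L(z,S),M(z,S)]&=L\big(z,[S,J(S)]\big)+\tr[S,K(S)]\,.\label{c2}
\end{align}
For such $S(t)$ the Lax equation for (\ref{rel}) is equivalent to $\dot S=[S,J^\eta(S)]$. The Lax equation for (\ref{nonrel}) is equivalent to $\dot S=[S,J(S)]$ together with
\begin{equation}\label{obs}
\tr[S,K(S)]=0\,.
\end{equation}
\end{predl}

\begin{pf}
The element $\tr S$ commutes with the entries of $S$, and hence with $L^a(z,S)$ and $L(z,S)$. So the polar terms $b^{-1}\tr S$ from (\ref{exp}) drop out of both commutators in (\ref{key}). Setting $b=0$ and $a=\eta$ gives (\ref{c1}), because $M^\eta=-L$. By (\ref{exp}), the expansion of (\ref{c1}) in $\eta$ is
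\[
\eta\,[L(z,S),M(z,S)]=\tr[S,J(S)]+\eta\Big(L\big(z,[S,J(S)]\big)+\tr[S,K(S)]\Big)+O(\eta^2)\,.
\]
This proves $\tr[S,J(S)]=0$ and (\ref{c2}). The two Lax equations now take the form
\[
L^\eta\big(z,\dot S-[S,J^\eta(S)]\big)=0\,,\qquad L\big(z,\dot S-[S,J(S)]\big)=\tr[S,K(S)]\,.
\]
Their residues at $z=0$ are the equations of motion. On the equations of motion the first one is an identity, and the second one is (\ref{obs}).
\end{pf}

For $\cA=\mC$ every $S$ commutes with $\tr S$, and the trace of a commutator is zero. {\em This completes the proof of Theorem \ref{main}.}

For general $\cA$ the hypothesis of Proposition \ref{p2} holds if $\tr S\in\mC$, which is the first constraint of \cite{LOZ16}. Their second constraint is written as $\tr\dot S=0$. In the relativistic case it ensures that the flow preserves the first one. In the non-relativistic case this preservation is automatic, and the condition actually required is (\ref{obs}). Formula (\ref{zero}) below shows that this is how the constraint is used in \cite{LOZ16}.

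\section{Matrix valued elliptic tops}\label{s3}

Take the Baxter-Belavin $R$-matrix $R^a_{12}(z)=\sum_\al\vf^a_\al(z)\,T_\al\otimes T_{-\al}$ \cite{Bel}. The notation is collected in Appendix \ref{appE}. For $S=\sum_\al T_\al S_\al$ with $S_\al\in\cA$ we have
\begin{equation}\label{ell}
L^a(z,S)=\sum_\al T_\al S_\al\,\vf^a_\al(z)\,.
\end{equation}
This $R$-matrix satisfies (\ref{poles}) and (\ref{aybe}) \cite{Pol}. We only need the consequence (\ref{prod}), which for $X=T_\be$, $Y=T_\ga$ is the Fay identity (\ref{fay}).

All our maps are diagonal in the basis $T_\al$. For $\al\neq0$ the eigenvalues of $L(z,\cdot)$ and $M(z,\cdot)$ are $\vf_\al(z)$ and $f_\al(z)$. By (\ref{loc}), those of $J^\eta$, $J$ and $K$ are
\begin{equation}\label{eig}
J^\eta_\al=E_1(\eta+\om_\al)-E_1(\om_\al)=\frac{f_\al(\eta)}{\vf_\al(\eta)}\,,\qquad J_\al=-E_2(\om_\al)\,,\qquad K_\al=-\tfrac12E_2'(\om_\al)\,.
\end{equation}
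If $S_0=\tr S\in\mC$, the $\al=0$ terms of $M^\eta$ and $J^\eta$ are central and may be omitted. The equations of motion are
\begin{equation}\label{comp}
\dot S_\al=\sum_{\ga\neq0,\ \be=\al-\ga}\big(\kappa_{\be,\ga}S_\be S_\ga-\kappa_{\ga,\be}S_\ga S_\be\big)J_\ga\,,
\end{equation}
with $J^\eta_\ga$ instead of $J_\ga$ in the relativistic case. The constraint (\ref{obs}) becomes the zero mode condition of \cite{LOZ16}, since
\begin{equation}\label{zero}
\tr[S,K(S)]=\frac12\sum_{\al\neq0}E_2'(\om_\al)\,[S_\al,S_{-\al}]\,.
\end{equation}
Fix $s\in\mC$ and $\eta$ with $N\eta\notin\mZ+\tau\mZ$. The $\mZ_2$ reduced phase spaces are
\[
V=\{S:\ S_0=0,\ S_\al=S_{-\al}\}\,,\qquad
V^\eta=\Big\{S:\ S_0=s,\ \frac{S_\al}{\vf_\al(\eta)}=\frac{S_{-\al}}{\vf_{-\al}(\eta)}\ \hbox{ for }\al\neq0\Big\}\,.
\]

\begin{predl}\label{p3}
The vector field $[S,J(S)]$ is tangent to $V$, and $[S,J^\eta(S)]$ is tangent to $V^\eta$. On each of these spaces the Lax equation is equivalent to the equations of motion.
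\end{predl}

\begin{pf}
On $V$ each term of (\ref{zero}) vanishes, so both equivalences follow from Proposition \ref{p2}.

The space $V$ consists of the traceless fixed points of the automorphism $\varsigma:T_\al\mapsto T_{-\al}$. Since $E_2$ is even, $J$ commutes with $\varsigma$. Hence for $S\in V$ the element $[S,J(S)]$ is fixed by $\varsigma$. It is traceless by Proposition \ref{p2}, so it lies in $V$.

For $V^\eta$ we use the change of variables of \cite{LOZ16}. The points of $V^\eta$ are $S=s+L(\eta,X)$ with $X\in V$, and (\ref{eig}) gives $J^\eta(L(\eta,X))=M(\eta,X)$. By (\ref{c2}) at $z=\eta$,
\[
[S,J^\eta(S)]=[L(\eta,X),M(\eta,X)]=L\big(\eta,[X,J(X)]\big)\,.
\]
This belongs to $L(\eta,V)$, the tangent space of $V^\eta$.
\end{pf}

\section{Non-autonomous tops and Painlev\'e VI equation}\label{s4}

Now let the modulus $\tau$ be the time, and replace (\ref{lax}) by the monodromy preserving equation
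\begin{equation}\label{mon}
\frac{d}{d\tau}L(z)-\frac{1}{2\pi\imath}\,\p_zM(z)=[L(z),M(z)]\,.
\end{equation}
As in \cite{LO,LOZ16}, the passage from (\ref{lax}) to (\ref{mon}) rests on the heat equation.

\begin{predl}\label{p4}
For $S(\tau)\in V$ and the elliptic pair $L(z,S)$, $M(z,S)$, equation (\ref{mon}) is equivalent to $dS/d\tau=[S,J(S)]$.
\end{predl}

\begin{pf}
By (\ref{heat}) the left side of (\ref{mon}) is $L(z,dS/d\tau)$. By (\ref{c2}) and (\ref{zero}) the right side is $L(z,[S,J(S)])$. They agree if and only if their residues agree.
\end{pf}

Let $N=2$. Then $\varsigma$ is the identity, and $V$ consists of all traceless $S$. Label the non-zero indices by $\al=1,2,3$, with $\om_1=\tau/2$, $\om_2=(1+\tau)/2$, $\om_3=1/2$. The corresponding $T_\al$ are the Pauli matrices $\sigma_\al$ up to sign. We use the basis $e_\al=\sigma_\al/2\imath$ and write $S=\sum e_\al S_\al$. Below $\al,\be,\ga$ are distinct. Given constants $\tilde\nu_\al\in\mC$, put $\nu'_\al=c_\al(\tau)\tilde\nu_\al$ with $c_\al$ from (\ref{h2}), and set
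\[
\nu'=\sum_\al e_\al\nu'_\al\,,\qquad
B(z)=\sum_\al e_\al\tilde\nu_\al\,\vf_\al(z-\om_\al)=\sum_\al\frac{e_\al\nu'_\al}{\vf_\al(z)}\,.
\]

\begin{predl}\label{p5}
For the pair
\[
L^{PVI}=L(z,S)+B(z)\,,\qquad M^{PVI}=-\sum_\al e_\al S_\al\,\vf_\be(z)\vf_\ga(z)+E_1(z)L^{PVI}
\]
equation (\ref{mon}) is equivalent to $dS/d\tau=[S,J(S)+\nu']$. In components, for cyclic permutations $(\al,\be,\ga)$ of $(1,2,3)$,
\begin{equation}\label{pvi}
\frac{dS_\al}{d\tau}=\frac12(S_\be S_\ga+S_\ga S_\be)\big(E_2(\om_\be)-E_2(\om_\ga)\big)+S_\be\nu'_\ga-S_\ga\nu'_\be\,.
\end{equation}
\end{predl}

\begin{pf}
By (\ref{h1}) we have $M-E_1L=-\sum e_\al S_\al\vf_\be\vf_\ga$, so $M^{PVI}=M+E_1B$. By (\ref{heat}) and (\ref{h3}) the left side of (\ref{mon}) is again $L(z,dS/d\tau)$. The right side is $[L,M]+[B,M-E_1L]$. Its first term is $L(z,[S,J(S)])$ as before. Since $[e_\al,e_\be]=\pm e_\ga$, the second one is
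\[
\sum_{\al\neq\be}[e_\al,e_\be]\,S_\al\nu'_\be\,\vf_\ga(z)=L\big(z,[S,\nu']\big)\,.
\]
It remains to compare residues. The component form follows from $e_\be e_\ga=-e_\ga e_\be=e_\al/2$ for cyclic $(\al,\be,\ga)$.
\end{pf}

For $\cA=\mC$ the system (\ref{pvi}) is the form of Painlev\'e VI found in \cite{LOZ05}. For general $\cA$ it is the noncommutative Painlev\'e VI equation of \cite{LOZ16}.

\section{Special Gaudin models as tops on a group algebra}\label{s5}

Let $A^\al=A^{-\al}\in\cA$ for non-zero $\al\in\mZ_N\times\mZ_N$, and let $s\in\mC$ be a constant. The Gaudin pair of \cite{LOZ16}, where $\cA=\Mat(N,\mC)$, is
\[
L^G(z)=s+\sum_{\al\neq0}A^\al\vf_\al(z)\,,\qquad M^G(z)=\sum_{\al\neq0}A^\al f_\al(z)\,.
\]
In (\ref{ell}) replace $T_\al$ by the basis $t_\al$ of the group algebra of $\mZ_N\times\mZ_N$, so that $t_\be t_\ga=t_{\be+\ga}$. Let $\tr$ be the coefficient of $t_0$. The expansions of $L^a$ are unchanged, and (\ref{prod}) is still the Fay identity. Nothing else was used after (\ref{prod}), so Propositions \ref{p2} and \ref{p3} remain valid, with $\varsigma:t_\al\mapsto t_{-\al}$. Apply them to $S=\sum_{\al\neq0}t_\al A^\al$, and then apply the homomorphism $t_\al\mapsto1$. This gives
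\[
[L^G(z),M^G(z)]=\sum_{\al\neq0}F^\al\vf_\al(z)\,,\qquad F^\al=\sum_{\substack{\be+\ga=\al\\ \be,\ga\neq0}}[A^\be,A^\ga]\,J_\ga=F^{-\al}\,.
\]
The functions $\vf_\al$ are linearly independent, because their multipliers (\ref{quasi}) are different. Therefore (\ref{lax}) is equivalent to $\dot A^\al=F^\al$, and this flow preserves $A^\al=A^{-\al}$. By (\ref{heat}), equation (\ref{mon}) is equivalent to $dA^\al/d\tau=F^\al$.

\appendix
\section{Appendix: $R$-matrices and elliptic functions}

\subsection{Behaviour of the $R$-matrix at the origin}\label{appR}

The regularity stated after (\ref{poles}) is implicit in \cite{LOZ16}, where $r^{(0)}_{12}$ and $m_{12}(0)$ enter the definitions, and it is a standing convention in \cite{KZ}. We check that it is not an additional hypothesis. By (\ref{poles}), $\det R$ does not vanish identically. So for fixed generic $\hbar$ and $w$, equation (\ref{aybe}) gives
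\[
R^\eta_{13}(z)=\Big(R^\hbar_{12}(w)R^\eta_{23}(z-w)-R^{\eta-\hbar}_{23}(z-w)R^\hbar_{13}(z)\Big)R^{\hbar-\eta}_{12}(w)^{-1}\,.
\]
Near $\eta=z=0$ the only singular factors on the right are $R^\eta_{23}(z-w)$ and $R^\hbar_{13}(z)$, with simple poles at $\eta=0$ and $z=0$ respectively. Thus $\eta zR^\eta_{12}(z)-z\,1\otimes1-\eta NP_{12}$ is holomorphic at the origin. By (\ref{poles}) it vanishes on both axes, so it is divisible by $\eta z$.

\subsection{Elliptic functions}\label{appE}

This material is standard \cite{Weil,LOZ16} and is used only in Sections \ref{s3}--\ref{s5}.

\noindent{\bf Matrix basis.} Let $Q_{kl}=\delta_{kl}e^{2\pi\imath k/N}$ and $\Lambda_{kl}=\delta_{k+1,l}$, where $k,l\in\mZ_N$. For $\al\in\mZ^2$ put $T_\al=e^{\pi\imath\al_1\al_2/N}Q^{\al_1}\Lambda^{\al_2}$ and $S_\al=\tr(T_{-\al}S)$. Then
\[
T_\al T_\be=\kappa_{\al,\be}T_{\al+\be}\,,\qquad \kappa_{\al,\be}=e^{\pi\imath(\be_1\al_2-\be_2\al_1)/N}\,,\qquad \sum_\al T_\al\otimes T_{-\al}=NP_{12}\,.
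\]
A shift of $\al$ by $N\mZ^2$ multiplies $T_{\pm\al}$ and $S_{\pm\al}$ by a common sign. Sums over $\al$ and the condition $\al\neq0$ are understood modulo $N$. Conjugation by the permutation matrix of $k\mapsto-k$ inverts $Q$ and $\Lambda$. This is the automorphism $\varsigma$.

\noindent{\bf Kronecker and Eisenstein functions.} Let $\vth(z)$ be the odd theta function of the lattice $\mZ+\tau\mZ$, and put
\[
\phi(z,u)=\frac{\vth'(0)\vth(z+u)}{\vth(z)\vth(u)}\,,\qquad E_1=\frac{\vth'}{\vth}\,,\qquad E_2=-E_1'\,,\qquad \om_\al=\frac{\al_1+\al_2\tau}{N}\,,
\]
\begin{equation}\label{loc}
\vf^a_\al(z)=e^{2\pi\imath z\p_\tau\om_\al}\phi(z,a+\om_\al)=\frac1z+E_1(a+\om_\al)+2\pi\imath\,\p_\tau\om_\al+O(z)\,.
\end{equation}
The function $\vf^a_\al$ depends only on $\al$ modulo $N$. For $\al\neq0$ we write $\vf_\al=\vf^0_\al$ and
\begin{equation}\label{f}
f_\al(z)=\p_a\vf^a_\al(z)\big|_{a=0}=\vf_\al(z)\big(E_1(z+\om_\al)-E_1(\om_\al)\big)\,.
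\end{equation}
The quasi-periodicity of $\phi$, the Fay identity and the heat equation $2\pi\imath\,\p_\tau\phi=\p_z\p_u\phi$ take the form
\begin{gather}
\vf_\al(z+1)=e^{2\pi\imath\al_2/N}\vf_\al(z)\,,\qquad \vf_\al(z+\tau)=e^{-2\pi\imath\al_1/N}\vf_\al(z)\,,\label{quasi}\\
\vf^a_\be(z)\vf^b_\ga(w)=\vf^a_\be(z-w)\vf^{a+b}_{\be+\ga}(w)+\vf^b_\ga(w-z)\vf^{a+b}_{\be+\ga}(z)\,,\label{fay}\\
2\pi\imath\,\frac{d}{d\tau}\vf_\al(z)=\p_zf_\al(z)\,.\label{heat}
\end{gather}

\noindent{\bf Half-periods.} For $N=2$, in the notation of Section \ref{s4},
\begin{gather}
f_\al(z)-E_1(z)\vf_\al(z)=\p_z\vf_\al(z)=-\vf_\be(z)\vf_\ga(z)\,,\label{h1}\\
\vf_\al(z)\vf_\al(z-\om_\al)=c_\al(\tau)=-e^{-2\pi\imath\,\om_\al\p_\tau\om_\al}\big(\vth'(0)/\vth(\om_\al)\big)^2\,,\label{h2}\\
2\pi\imath\,\frac{d}{d\tau}\vf_\al(z-\om_\al)=\p_z\big(E_1(z)\vf_\al(z-\om_\al)\big)\,.\label{h3}
\end{gather}
Indeed, $E_1$ is odd and $1$-periodic, and $E_1(z+\tau)=E_1(z)-2\pi\imath$. Hence $E_1(\om_\al)=-2\pi\imath\,\p_\tau\om_\al$ at the half-periods. Together with (\ref{f}) this gives the first equality in (\ref{h1}). The second one follows from the classical formulae $\vf_\al^2=\wp-\wp(\om_\al)$ and $\wp'=-2\vf_1\vf_2\vf_3$. The product in (\ref{h2}) is doubly periodic and has no poles, so it equals its value at $z=0$. Finally, by (\ref{heat}) the left side of (\ref{h3}) is the $z$-derivative of $f_\al(z-\om_\al)+E_1(\om_\al)\vf_\al(z-\om_\al)$. By (\ref{f}) this function equals $E_1(z)\vf_\al(z-\om_\al)$.

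\end{document}
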